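# MacDougall's conjecture holds for all odd degrees and for all large graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** MacDougall conjectured that every regular graph of degree at least two, other than two disjoint triangles, has a vertex-magic total labeling. We prove this for every regular graph of odd degree. We also prove it for every regular graph on at least $n_0$ vertices, where $n_0$ is an absolute constant. Hence the conjecture has at most finitely many counterexamples.

## 1. Introduction

Graphs are finite and simple, and need not be connected. A graph $G=(V,E)$ is *vertex-magic* if there is a bijection $f:V\cup E\to\{1,\dots,|V|+|E|\}$ for which $f(v)+\sum_{e\ni v}f(e)$ does not depend on $v$. The notion is due to MacDougall, Miller, Slamin and Wallis [8].

**Conjecture (MacDougall; see [3, 6]).** Every regular graph of degree at least 2, except $2K_3$, is vertex-magic.

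**Previous results.** The known results concern small graphs or graphs with special structure.

* Gray [3] showed how to add an arbitrary 2-factor to a suitably labeled graph. He deduced the conjecture for Hamiltonian regular graphs of odd order.
* McQuillan [9] proved it for cubic graphs formed by joining two 2-regular graphs by a perfect matching.
* Gray and MacDougall [4] treated further families with prescribed spanning subgraphs, and certain disjoint unions.
* Kimberley and MacDougall [6] verified it by computer for odd orders up to 29.

See [1] for more recent work. To our knowledge, the conjecture was not known for any single degree, even for graphs of large order.

**Theorem 1.** Every regular graph of odd degree $d\ge3$ is vertex-magic.

**Theorem 2.** There is an absolute constant $n_0$ such that every regular graph of degree at least 2 on at least $n_0$ vertices is vertex-magic.

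In particular, the conjecture holds for every degree $d\ge n_0$. Finitely many graphs of even degree remain undecided, and we do not compute $n_0$.

**Method and credit.** Our method has a parallel in the balancing principle that Wei, Zhang and Ge [14], building on Stewart [13], use for almost supermagic complete graphs. They weave runs of consecutive labels in opposite directions, so that low and high labels cancel. They confine the remaining imbalance to a small "astray" part.

For odd degree we weave two such runs along trails of an arbitrary graph. For even degree we isolate a small astray part, label the rest with opposite labels, and use absorption [12] to make the labeling exact. We also use trail labelings, as in work on antimagic graphs [2], and Gray's addition of 2-factors [3]. Absorbing pairs $\{t,-t\}$ through a template follows Müyesser and Pokrovskiy [11].

**Tools.** Every multigraph has a *balanced* orientation, in which in-degree and out-degree differ by at most 1 at each vertex. We use this fact, Petersen's 2-factor theorem, the bounded differences inequality, and the following two results.

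**Kahn's theorem** [5, Theorem 1.2]. For all $k$ and $\delta>0$ there is $\gamma>0$ with the following property. Let $w$ be a fractional matching of total weight $W$ in a hypergraph with edges of size at most $k$. If the edges containing any two given vertices have total weight at most $\gamma$, then there is a matching of size at least $(1-\delta)W$.

**Montgomery's template** [10, Lemma 10.7]. For large $t$ there is a bipartite graph of maximum degree at most 100 with classes $X$ and $Y\sqcup Y'$, where $|X|=3t$ and $|Y|=|Y'|=2t$, such that $X$ has a perfect matching to $Y\cup Y''$ for every $t$-subset $Y''$ of $Y'$.

## 2. Odd degree

Let $G$ be $d$-regular, where $d=4r\pm1$ and $r\ge1$.

### 2.1 Weaving

Given an orientation of $G$, let $B$ be the bipartite graph with an *out-node* $v^+$ and an *in-node* $v^-$ for each vertex $v$, and an edge $u^+v^-$ for each arc $u\to v$.

In a subgraph of $B$, a node is *odd* if its degree is odd. A component is *closed* if it has an edge but no odd node. It is *mixed* if it has both an odd in-node and an odd out-node. The subgraph is *sound* if it has no closed component, and it has either a mixed component or no odd in-node.

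**Lemma 3.** Suppose $B$ is the edge-disjoint union of sound subgraphs $B_1$ and $B_2$, and that
$$\lceil \deg_{B_1}(v^-)/2\rceil-\lceil \deg_{B_2}(v^-)/2\rceil \tag{1}$$
does not depend on $v$. Then $G$ is vertex-magic.

*Proof.* Decompose each $B_i$ into trails so that each odd node is an end of exactly one trail and no other node is an end. A trail has type out–out, in–in or mixed, according to its ends.

We may assume that $B_i$ has a mixed trail if it has an in–in trail. Indeed, a mixed component without a mixed trail contains an out–out trail and an in–in trail sharing a node. Recombining them there gives two mixed trails.

Since $d$ is odd, the trail ends in $B_1$ and $B_2$ together correspond bijectively to the vertices of $G$. Turn a trail $e_1,\dots,e_j$ from a node of $u$ to a node of $v$ into the list $u,e_1,\dots,e_j,v$. Consecutive entries *meet* at the successive nodes of the trail. The list has odd length exactly when the trail is mixed.

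Concatenate the lists of $B_i$ in this order: all out–out trails; one mixed trail, starting at its out-node; all in–in trails; the other mixed trails, starting alternately at the in-node and the out-node. Within each list, entries in positions $2j-1,2j$ of the concatenation meet at an out-node. Entries in positions $2j,2j+1$ meet at an in-node.

Let the concatenation for $B_2$ have $2A+1$ entries, where $A$ may be a half-integer. Label the two concatenations by
$$B_2:\quad A,\,-A,\,A-1,\,-(A-1),\dots$$
$$B_1:\quad A+1,\,-(A+1),\,A+2,\,-(A+2),\dots$$
Together the labels form an arithmetic progression of difference 1. Entries meeting at an out-node sum to 0. Entries meeting at an in-node sum to $1$ in $B_1$ and to $-1$ in $B_2$.

The meetings at $v^+$ and $v^-$ partition $v$ and its $d$ edges into pairs, so the sum at $v$ equals (1). Translate all labels so that the smallest is 1. ∎

### 2.2 The orientation

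Put $q=2r-2$. Call an orientation *admissible* if

* every in-degree is $q+1$, $q+2$ or $q+5$, the corresponding vertex sets being $U$, $P$ and $S$;
* every vertex has at most $q$ in-neighbours in $S$.

**Lemma 4.** An admissible orientation exists. If $d=4r-1$, there is one with $S=\emptyset$.

*Proof.* For $d=4r-1$, take a balanced orientation.

Let $d=4r+1=2q+5$. Allow a further class $D$ of vertices of in-degree $q+3$. A balanced orientation qualifies. Choose a qualifying orientation with $|D|$ minimum, and suppose that $v\in D$. In-degree minus out-degree equals $-3,-1,1,5$ on $U,P,D,S$, respectively.

Call a vertex *tight* if it has exactly $q$ in-neighbours in $S$. Form an auxiliary digraph as follows. For each tight $z$, create a *port* $z^*$, move to it the $z$-end of every arc between $z$ and $S$, and add a dummy arc $z^*\to z$.

Consider a directed path between two original vertices, and reverse its non-dummy arcs in $G$. Only the in-degrees of its ends change. Every vertex still has at most $q$ in-neighbours in $S$: a non-tight vertex gains at most one, and a tight vertex that gains one at its port also loses one there.

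Let $X$ be the set of vertices and ports from which $v$ is reachable. No arc enters $X$. Also $X\cap U=\emptyset$, since otherwise reversing a path would reduce $|D|$. Put $W=X\cap(P\cup D)$, and define:

* $\partial$, the number of vertices of $W$ that have an out-arc leaving $X$, possibly from their port;
* $p$, the number of $z\notin S$ with $z^*\in X$ and $z\notin X$;
* $c$, the number of arcs from these $p$ ports into $X$. Thus $c\le(q+4)p$.

Count the non-dummy arcs inside $X$ by heads and by tails. A port of a vertex of $S$ has $q$ in-arcs and at most $q$ non-dummy out-arcs. Hence
$$|X\cap P|\ge |X\cap D|+\partial+5|X\cap S|+qp-c,$$
and so
$$|W|>\partial+5|X\cap S|+qp-c. \tag{2}$$

We claim that some $w\in W$ has all its out-arcs inside $X$ and, if $q>0$, also satisfies:

1. $w$ is not tight and has at most two tight out-neighbours outside $S$;
2. $w$ has at most $q$ out-neighbours in $S$, none of them tight.

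If $q=0$, the vertices of $S$ are sinks. Then $X\cap S=\emptyset$ and $c=0$, and the claim follows from (2).

Let $q>0$. Suppose $X\cap S$ has $a$ tight and $b$ non-tight vertices, and $W$ has $t$ tight vertices. Let $p'$ count the $s\in S\setminus X$ with $s^*\in X$. The $a+t+p+p'$ ports in $X$ each receive $q$ arcs. These arcs come from $a+b+p'$ vertices of $S$, each of out-degree $q$. Therefore $t+p\le b$.

Among vertices whose out-arcs stay in $X$, at most $2t$ violate condition 1, because a tight vertex of $W$ has at most three in-neighbours outside $S$.

For condition 2, give a non-dummy arc entering a vertex of $X\cap S$ (not its port) weight $1$ if that vertex is tight, and weight $1/(q+1)$ otherwise. Each violator sends weight at least 1. The $c$ arcs above carry weight at least $c/(q+1)$. So there are at most $5a+((q+5)b-c)/(q+1)$ violators.

By (2), the number of suitable vertices exceeds
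$$\frac{4qb}{q+1}+qp-\frac{qc}{q+1}-2t\ \ge\ \frac{q(4b-3p)}{q+1}-2t\ \ge\ 0 .$$
This proves the claim.

If $w\in P$, reverse a shortest path from $w$ to $v$. In either case $w$ now has in-degree $q+3$ and at least two out-neighbours outside $S$, all of in-degree at least $q+2$. Reverse the arcs to two of them, including all the tight ones when $q>0$. Now $w$ has in-degree $q+5$, and we add it to $S$.

The $q$ remaining out-neighbours of $w$ were not tight. They are not on the reversed path, since that path was shortest. So every vertex still has at most $q$ in-neighbours in $S$. We have reduced $|D|$, a contradiction. ∎

From now on, take an admissible orientation with $|S|$ minimum. Then **each $s\in S$ has at least three in-neighbours in $P$.** Indeed, $s$ has at least five in-neighbours outside $S$. If three of them were in $U$, reversing those three arcs would reduce $|S|$.

A *flip* reverses an arc $x\to y$ with $x\in U$ and $y\in P$. It preserves admissibility and $S$.

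Let $\Gamma=B-\{s^-:s\in S\}$. Put one *mark* on each node of $\Gamma$ that is odd in $B$. These are the nodes $x^-$ with $x\in U$ and $u^+$ with $u\in P$. Put one more mark on $u^+$ for each arc from any vertex $u$ into $S$. At every node, the number of marks has the parity of the degree in $\Gamma$. So each component has an even number of marks.

Call a component of $\Gamma$ *bad* if it has an edge and its marks, if any, all lie on a single node $u^+$ with $u\in P$.

**Lemma 5.** After a sequence of flips, $\Gamma$ has no bad component.

*Proof.* Let $C$ be bad. All degrees in $C$ are even, so $C$ has no bridge. An in-node of $C$ belongs to a vertex of $P$. That vertex has at least two in-neighbours outside $S$, and at most one of them is in $P$. So $x^+\in C$ for some $x\in U$. Since $x^+$ and the in-nodes of $C$ are unmarked, all out-neighbours of $x$ lie in $P$. There are at least two.

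Flipping $x\to y$ leaves $C$ connected and puts marks on $x^+$ and $y^-$. It also adds the edge $y^+x^-$ and removes one mark from each end of that edge. The number of bad components decreases if the component of this new edge has two marked nodes. We choose $y$ to ensure this.

Let $K\ne C$ be the component of $x^-$. If some out-neighbour $y$ has $y^+\notin K$, use it. By parity, $K$ and the component of $y^+$ each keep a mark.

Otherwise, take two out-neighbours $y,y'$. Using $y$ leaves a mark on $y'^+$. If it leaves no mark elsewhere, then $y'^+$ has at least two marks by parity. In that case, using $y'$ leaves marks on both $y^+$ and $y'^+$. ∎

### 2.3 Proof of Theorem 1

Take the orientation from Lemma 5.

**Case $d=4r-1$.** Here $S=\emptyset$, and $B=\Gamma$ has no closed component. It suffices to obtain a mixed component as well. Lemma 3 then applies with $B_1=B$ and $B_2$ empty, and (1) equals $r$.

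Suppose there is no mixed component. Vertices of $U$ have more out-arcs than in-arcs, so some arc goes from $U$ to $P$. Reversing all arcs if necessary, assume that its component $K$ has no odd in-node. Let $y$ be its head.

Choose a path from $y^-$ to an odd node other than $y^+$, and an in-neighbour $x\in U$ of $y$ such that $x^+y^-$ is not on the path. If $y$ has an in-neighbour in $P$, a one-edge path works. Otherwise any such path works, because $y$ has at least two in-neighbours in $U$.

Flip $x\to y$. The component of $y^-$ is now mixed. Every other altered component contains either the odd node $x^+$ or the old component of $x^-$. That old component was different from $K$ and still has an odd in-node. Thus $B$ is sound.

**Case $d=4r+1$.** Summing in-degree minus out-degree shows that $S\neq\emptyset$. For each $s\in S$, fix three *candidate* arcs from $P$ into $s$.

We choose a set $N$ of candidates with one arc into each $s$, except that when $|U|$ is even, one *special* vertex $s_0$ receives two. Call the other vertices of $S$ *ordinary*. Put $B_1=B-N$ and $B_2=N$. For every such choice:

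* The quantity (1) equals $r$ at all vertices.
* $B-N$ has an odd number of odd in-nodes, so it has a mixed component.
* $N$ has no closed component, since each of its components with an edge contains an ordinary $s^-$ or is a two-edge path.

It remains to make $N$ sound and to remove the closed components of $B-N$. Consider the following condition.

> (∗) No component of $\Gamma$ both contains two out-nodes that are odd in $N$ and has all its arcs into $S$ in $N$.

Under (∗), every closed component of $B-N$ contains some $s^-$ with $s\in S$. Otherwise it is a component of $\Gamma$ whose arcs into $S$ all lie in $N$. Its marks then lie on nodes $u^+$ with $u\in P$, and all these nodes are odd in $N$. As the component is not bad, there are two such nodes, contradicting (∗).

*Step 1: obtain (∗).* The candidates form a bipartite multigraph between $S$ and the components of $\Gamma$. Give it a balanced orientation, and choose $N$ among the edges directed towards $S$. Each $s$ has at least one such edge. Reversing the whole orientation if necessary gives two at $s_0$. A component with at least two candidates has one outside $N$, so (∗) holds.

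*Step 2: make $N$ sound, keeping (∗).* Suppose $N$ is not sound. Then there is an ordinary $s$, with $us\in N$ and another candidate $u's$. Moreover, either $N$ has no odd out-node, or its odd out-nodes are the ends of a two-edge component through $s_0^-$.

In the first case, replace $us$ by $u's$. The component of $s^-$ is now mixed. The only odd out-nodes are $u^+$ and $u'^+$, and $us\notin N$, so (∗) holds.

In the second case, add $u's$ and delete one arc into $s_0$, so that $s$ becomes the special vertex. Delete the arc from $u'$ if there is one. Failing that, delete an arc whose tail is in the $\Gamma$-component of $u'^+$, if there is one. The surviving arc $ws_0$ is a mixed component, and the only odd out-nodes are $u'^+$ and $w^+$. If they share a $\Gamma$-component, that component also contains the tail of the deleted arc. So (∗) holds.

*Step 3: remove closed components.* Let $K$ be a closed component of $B-N$, and let $s^-\in K$ with $s\in S$. Then $s$ is ordinary. Let its candidates be $us\in N$, $u's$ and $u''s$. The nodes $u'^+$ and $u''^+$ lie in $K$, so both are odd in $N$. If either of $u',u''$ sends an arc of $N$ to the special vertex, choose the names so that $u'$ does.

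Replace $us$ by $u's$ in $N$. Since $K$ has no bridge, it stays connected. It gains the odd node $u'^+$ and is joined to the component of $u^+$. So $K$ is no longer closed, and no new closed component appears.

The $N$-component of the odd node $u''^+$ contains the in-node of an ordinary vertex. Either $u''^+$ is adjacent to one, or it reaches $s^-$ through the special vertex and $u'^+$. Thus $N$ remains sound. Repeat until $B-N$ has no closed component, and apply Lemma 3. ∎

## 3. Even degree: reduction to cycles

Intervals now consist of integers unless stated otherwise, and $[m]=[1,m]$. A *zero-sum labeling* assigns integers to vertices and edges so that $f(u)+f(v)+f(uv)=0$ for every edge $uv$.

**Theorem 6.** Let $n$ be sufficiently large, and let $H$ be a 2-regular graph on $n$ vertices.

(a) $H$ has a zero-sum labeling that is a bijection onto $[1-n,n]$.

(b) Suppose at least $n/8$ vertices of $H$ lie outside triangles. Let $F,Z$ be sets of $n$ integers with $2\sum F+\sum Z=0$. Suppose that, for some $m$, both sets contain $[-m,m]$ and lie in $[-m-n^{2/3},m+n^{2/3}]$. Then $H$ has a zero-sum labeling with vertex label set $F$ and edge label set $Z$.

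Part (a) also shows that every large 2-regular graph is edge-magic in the sense of Kotzig and Rosa [7].

*Proof of Theorem 2 from Theorem 6.* By Theorem 1, we may assume that $G$ is $2k$-regular on $n$ vertices. A 2-regular graph is isomorphic to its line graph, so vertices and edges may be interchanged in Theorem 6. Thus (a) settles $k=1$. Let $k\ge2$.

First we find a 2-factor with at least $n/8$ vertices outside triangles. Take two edge-disjoint 2-factors, and suppose neither qualifies. Form the bipartite intersection graph of their triangles. It is simple and has maximum degree at most 3, at most $2n/3$ nodes and more than $3n/4$ edges. Removing cycles until a forest remains gives vertex-disjoint cycles of total length greater than $n/12$.

Each such cycle, of length $2j$, determines an alternating cycle in $G$ that uses one edge from each of its triangles. Exchanging along it merges $j\ge2$ triangles of the first factor into one cycle. Doing all these exchanges puts more than $n/8$ vertices outside triangles.

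Decompose $G$ into 2-factors $H_1,\dots,H_k$, with $H_1$ as just found. Apply (b) to label the edges of $H_1$ by $F$, so that the sum at $v$ is $-z_1(v)$ for a bijection $z_1:V\to Z$.

Now add the other factors by Gray's method. For $j\ge2$, orient the cycles of $H_j$. Label each arc $v\to w$ by $z_{j-1}(v)+c_j$, and put $z_j(w)=-z_{j-1}(v)$. Finally, label each vertex $v$ by $z_k(v)+c_{k+1}$. Here the $c_j$ are arbitrary constants. The factor $H_j$ contributes $z_{j-1}(v)-z_j(v)+2c_j$ at $v$, so the total at $v$ telescopes to a constant.

It remains to choose $F$ and $Z$ so that $F$ and translates of the $k$ sets $Z,-Z,Z,\dots$ partition an interval.

If $n$ is odd, take $F=Z=[-(n-1)/2,(n-1)/2]$.

If $n=2h$, let $t$ be the largest integer with $t^2\le h$ and $t\equiv h\pmod 2$. Put $J=[t-1]\cup\{t+(h-t^2)/2\}$. Then $\sum_{j\in J}(2j-1)=h$ and $\max J=O(\sqrt n)$. Obtain $Z_1$ from $I=[1-h,h]$ by replacing $-h+j$ with $-h+1-j$ for each $j\in J$. Then $\sum Z_1=0$, and $Z_1$ and $1-2h-Z_1$ partition an interval. Take $(F,Z)=(-Z_1,Z_1)$ for odd $k$, and $(F,Z)=(I,Z_1-1)$ for even $k$. ∎

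### Common set-up for (a) and (b)

A *cell* is a pair $\{t,-t\}$ with $t\in[m]$, and we identify it with $t$. We divide the prescribed labels into exceptional vertex labels $F_0$, exceptional edge labels $Z_0$, and *pools* of cells.

In case (a), put $m=n-1$. Choose $j\in\{2,3\}$ with $j\equiv n\pmod2$, and distinct positive integers $x_1,\dots,x_j$ with sum $n$. Put $F_0=\{-x_1,\dots,-x_j\}$ and $Z_0=\{0,n,x_1,\dots,x_j\}$. The remaining cells form one pool, shared by vertices and edges.

In case (b), put $F_0=F\setminus\pm[m]$ and $Z_0=Z\setminus\pm[m]$. There are two separate pools, one for vertices and one for edges. Each is a copy of $[m]$.

In both cases $m=\Theta(n)$, the exceptional labels have absolute value at most $(1+o(1))m$, and
$$|F_0|+|Z_0|=o(m),\qquad |F_0|\equiv|Z_0|\equiv n \pmod 2,\qquad 2\sum F_0+\sum Z_0=0. \tag{3}$$

## 4. Trades

A *site* is a three-vertex path in $H$, together with its closing edge if it lies in a triangle. Different sites are always disjoint and non-adjacent.

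A *typed set* is a set of labels, each designated as a vertex label or an edge label. Its *charge* is twice the sum of its vertex labels plus the sum of its edge labels.

**Lemma 7.** The following holds for every sufficiently small absolute constant $\varepsilon>0$. Let $A,A'$ be disjoint typed sets of nonzero labels in $[-m,m]$, with equal charge and equal numbers of labels of each type. Let $D\subseteq[m]$ satisfy $|A|+|D|\le\varepsilon m$.

Then $O(|A|)$ arbitrary sites suffice to carry two zero-sum labelings with label sets $W\cup A$ and $W\cup A'$, each label used once. The absolute values in $W$ are distinct, lie in $[m]\setminus D$, and avoid those in $A\cup A'$. The two labelings agree on the ends of the sites, where the labels have absolute value at most $0.8m$.

*Proof.* An *arc* is an ordered pair of labels of the same type. Its *displacement* is its head minus its tail.

Consider a vertex arc with tail $x$ and displacement $\delta$, and two edge arcs with tails $z,z'$ and displacement $-\delta$. Such a triple fits on a site. Label the ends by $-x-z$ and $-x-z'$, and the closing edge, if any, by $2x+z+z'$. The middle vertex and its two edges can then take either the three tails or the three heads.

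We build a system of arcs, partitioned into such triples, that consists of disjoint paths from $A$ to $A'$ and disjoint directed cycles, called *rings*. Taking all tails or all heads then gives the two labelings.

Pair the labels of $A$ with those of $A'$, respecting types. Join each pair by a path of $O(1)$ arcs with displacements at most $m/100$ in absolute value, choosing new intermediate labels greedily. Call these arcs *fixed*.

Each ring will have its own variable $t$, and labels of the form $t+\text{constant}$. A *wire* is a ring with two arcs.

1. For each fixed vertex arc of displacement $\delta$, create two edge wires with displacements $\pm\delta$. Their two $-\delta$ arcs complete a triple.

2. The edge arcs not yet in triples have displacements $\delta_1,\dots,\delta_M$. These sum to 0, since the charges agree. Order them so that all partial sums $\sigma_j$ satisfy $|\sigma_j|\le m/100$, with $\sigma_0=0$. For each $j$, create an edge ring with displacements $-\sigma_{j-1},-\delta_j,\sigma_j$, omitting zeros. The arcs not yet in triples now split into pairs with opposite displacements.

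3. For each such pair $\alpha,\beta$, with displacements $-\delta,\delta$, create vertex wires $X,Y$ and edge wires $P,Q,R$ with displacements $\pm\delta$. Write $X^\pm$ for the arc of $X$ with displacement $\pm\delta$, and similarly for the others. Use the triples
$$(X^+,\alpha,P^-),\quad (X^-,Q^+,R^+),\quad (Y^+,Q^-,R^-),\quad (Y^-,P^+,\beta).$$

All ring labels, end labels and closing labels are non-constant affine forms in the variables. No two are identical up to sign. Indeed, forms in two or more variables are distinguished by their linear parts. An end form in one variable equals $\pm$ a label of the corresponding wire only if the fixed arc in that triple has tail or head 0. This is excluded. Each variable occurs in $O(1)$ forms.

Restrict each variable to lie within $m/100$ of a *centre*, defined as follows.

* The wires in step 1 have centre $-2x/3$, where $x$ is the tail of the fixed arc.
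* $X$ has centre $-z/3$, where $z$ is the tail of $\alpha$ if $\alpha$ is fixed, and the centre of its ring otherwise. The centre of $Y$ is defined from $\beta$ in the same way.
* All other centres are 0.

Every form then has absolute value at most $2m/3+0.08m<0.8m$.

Choose the variables one at a time. Impose each required inequality when the last variable occurring in it is chosen. Each variable has $O(|A|+|D|)$ forbidden values, so a choice exists when $\varepsilon$ is small. ∎

## 5. A fractional labeling

In this section each pool is an arbitrary subset of $[m]$ of size at least $(1-\varepsilon)m$. A zero-sum labeling is *allowed* if every label belongs to a cell of the appropriate pool.

The *profile* of a measure on labelings of a cycle is the measure induced on cells by choosing a uniformly random vertex or edge of the cycle. The *uniform profile* $u$ is uniform on the pool in case (a). In case (b) it is uniform on each pool, with mass $1/2$ on each.

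**Lemma 8.** Let $\varepsilon$ be a sufficiently small absolute constant, and let $m$ be large.

(a) There is a distribution $\mu_3$ on allowed labelings of $C_3$ with profile $u$.

(b) For every $\theta$ with $0\le\theta\le0.9$, there are distributions $\mu_3,\mu_5$ on allowed labelings of $C_3,C_5$ such that $\theta\mu_3+(1-\theta)\mu_5$ has profile $u$.

In both cases $\mu_j$ is invariant under the automorphisms of $C_j$, and its atoms are $O_\varepsilon(m^{-j})$.

*Proof.* Put $L=3$ and $\theta=0$ in case (a), and $L=5$ in case (b). Let
$$\Omega=\{x\in\mathbb Z^L:\ |x_i|\le m,\ |x_i+x_{i+1}|\le m\ \text{ for all } i \bmod L\}.$$
We regard its points as labelings of $C_L$.

Prescribing any one label in $[-m,m]$ leaves $\Theta(m^{L-1})$ points. For the lower bound, put the neighbours of a prescribed vertex label $x$ near $-x/3$, or the ends of a prescribed edge label $z$ near $-z/2$, and put the other vertices near 0. Prescribing two labels leaves $O(m^{L-2})$ points. Hence only an $O(\varepsilon)$ fraction of the points with a given label from its pool are not allowed. Let $\lambda$ be the uniform distribution on allowed points.

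*Step 1: a continuous solution.* In this step intervals are real. Let $g_1,g_2,g_3$ be even functions on $[-1,1]$ with integral 0 and sufficiently small supremum norm. We claim that there is a random triple with $y_1+y_2+y_3=0$ in which $y_i$ has density $1/2+g_i$.

On the hexagon $\max_i|y_i|\le1$, the density $\frac12\max_i|y_i|\,dy_1dy_2$ has uniform marginals. Put $a=y_1+y_2$ and $b=y_1-y_2$. On the region $|a|,|b|\le1$, add
$$2\bigl(g_3(a)|b|-g_3(b)|a|\bigr).$$
This function is odd in $y_1$ and in $y_2$, so it changes only the third marginal, and it changes that by $g_3$. Its absolute value is at most $4\|g_3\|_\infty\max_i|y_i|$. Treating $g_1$ and $g_2$ likewise proves the claim.

In case (a), label the vertices of $C_3$ by $y_1,y_2,y_3$, with all $g_i$ equal. In case (b), label the vertices of $C_5$ by $y_1,y_2,y_1,y_2,y_3$, with $g_1=g_2$. The vertex and edge densities in case (b) are
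$$\tfrac12+\tfrac15(4g_1+g_3)\qquad\text{and}\qquad \tfrac12+\tfrac15(2g_1+3g_3),$$
which can be prescribed independently near $1/2$.

The continuous analogue of $\lambda$ has even, bounded, piecewise polynomial marginals. So for a small absolute $\eta>0$, we can choose such a distribution $\nu$ whose mixture with this analogue, in proportions $1-\eta$ and $\eta$, has uniform profile. We fix $\eta$ before $\varepsilon$.

*Step 2: an approximate discrete solution.* Put $\tau=(u-\eta\operatorname{profile}(\lambda))/(1-\eta)$. For small $\eta$, its values are $\Theta(1/m)$.

Multiply the vertex labels of a sample from $\nu$ by $(1-3\varepsilon)m$, round them, and add independent uniform integers from $[-\varepsilon m,\varepsilon m]$. The result lies in $\Omega$ and has atoms $O_\varepsilon(m^{-L})$. The marginals of $\nu$ have bounded variation, so the profile is within $O(\varepsilon)$ of $\tau$ in $\ell^1$.

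Delete the points that are not allowed. For each cell whose load exceeds $\tau$, scale down the points using it until the excess disappears. These operations remove mass $O(\varepsilon)$.

Next fill each cell's deficit, which is $O(1/m)$. To do so, add a uniform measure on the allowed points that use this cell in a fixed position. The total mass added is $O(\varepsilon)$, so the other positions contribute $O(\varepsilon/m)$ to any cell.

Normalize to obtain $\nu'$, and put $\mu^0=\eta\lambda+(1-\eta)\nu'$. Its atoms are $O_\varepsilon(m^{-L})$, and its profile is $u+O(\varepsilon/m)$ pointwise. In case (b), the same construction for triangles, with $\eta=0$ and all $g_i=0$, gives a distribution $\mu_3$ with profile $u+O(\varepsilon/m)$.

*Step 3: an inequality.* Let $\psi$ be a function on cells with sum 0 on each pool, and put $\|\psi\|=m^{-1}\sum|\psi|$. Extending by zero, it gives even functions $g$ and $h$ on $[-m,m]$, for vertex and edge labels respectively. Put
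$$\Psi(x)=\sum_i\bigl(g(x_i)+h(x_i+x_{i+1})\bigr),\qquad \bar\Psi=\mathbb E_\lambda\Psi .$$
We claim that, for an absolute $c>0$,
$$\mathbb E_\lambda|\Psi-\bar\Psi|\ge c\|\psi\|. \tag{4}$$

Let $\Delta$ be the mean of $|\Psi-\bar\Psi|$ over all of $\Omega$. By the counts above, the points that are not allowed contribute $O(\varepsilon)\|\psi\|$ to $\Delta$. So it suffices to prove $\|\psi\|=O(\Delta)$.

Write $A\approx A'$ if $\mathbb E|A-A'|=O(\Delta)$. Comparing two labelings that differ at one vertex gives
$$g(x)+h(a+x)+h(b+x)\approx g(x')+h(a+x')+h(b+x'). \tag{5}$$
This holds whenever $(a,x,b)$ and $(a,x',b)$ have atoms $O(m^{-3})$, all arguments lie in $[-m,m]$, and $|a|,|b|,|a+b|\le0.9m$. For $L=5$, complete the cycle with independent uniform labels from $[-m/20,m/20]$.

Take $a,b,x$ independent and uniform in $[-m/10,m/10]$, and take $x'=-x$. With $D(a)=h(a+x)-h(a-x)$, relation (5) says $D(a)+D(b)\approx0$. Applying this to the three pairs among three independent values of $a$ gives $D(a)\approx0$. Every pair of equal parity in this interval has the form $(a+x,a-x)$. So there are constants $h_0,h_1$ with $h\approx h_0$ on its even integers and $h\approx h_1$ on its odd integers.

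Now take $a,b,x,x'$ uniform in $[-m/20,m/20]$. Conditioning (5) on $a\not\equiv b\pmod 2$ gives $g\approx g_0$ on this interval, for a constant $g_0$. Conditioning on $a\equiv b\equiv x\not\equiv x'\pmod2$ then gives $h_0-h_1=O(\Delta)$.

Suppose that $g\approx g_0$ and $h\approx h_0$ on $[-\rho,\rho]$, where $m/20\le\rho\le m$. Put $\rho'=\min(m,3\rho/2)$. Let "small" denote an independent uniform integer in $[-\rho/100,\rho/100]$. Apply (5) twice, rounding where needed:

* with $x$ uniform in $[-\rho',\rho']$, each of $a,b$ equal to $-0.4x+\text{small}$, and $x'$ small;
* with $z$ uniform in $[-\rho',\rho']$, $x=z/2+\text{small}$, $a=z-x$, and $b,x'$ small.

All arguments lie in $[-\rho,\rho]$, except that of $g(x)$ in the first application and that of $h(z)$ in the second. So both approximations extend to $[-\rho',\rho']$. After eight rounds they hold on $[-m,m]$. Since $g$ and $h$ have sum 0, we get $g_0,h_0=O(\Delta)$. This proves (4).

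*Step 4: exact correction.* Consider the distributions $\mu^0+\eta\xi\lambda$, where $\xi$ is a function with $|\xi|\le1$ and $\mathbb E_\lambda\xi=0$. In case (b), mix each with $\mu_3$ in proportions $1-\theta$ and $\theta$. The resulting profiles form a compact convex set.

If this set omits $u$, then some nonzero $\psi$, with sum 0 on each pool, has positive inner product with all of it. Let $\sigma=\operatorname{sign}(\Psi-\bar\Psi)$, and take $\xi=(\mathbb E_\lambda\sigma-\sigma)/2$. By Step 2 and (4), the inner product is at most
$$O(\varepsilon)\|\psi\|-\frac{(1-\theta)\eta c}{4L}\|\psi\|<0,$$
a contradiction. Finally, average over the automorphisms of each cycle. ∎

We need similar distributions for other lengths. For fixed $j$, call a distribution on $[-m,m]^j$ *spread* if it dominates a measure of mass $1-o(1)$ whose atoms are at most $m^{-j+o(1)}$.

Marginals of a spread distribution are spread. So is the conditionally independent gluing of two spread distributions along $i$ coordinates with a common marginal. To see this, discard the values at which that marginal is below $m^{-i}/\log m$. They have total mass $o(1)$.

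Let $Q$ be the symmetric distribution of two adjacent vertex labels under $\mu_L$. Glue two copies of $Q$ at a vertex to get a path. Glue two copies of this path at both ends to get $C_4$. Gluing this $C_4$ to $C_j$ along an edge, and deleting that edge, gives $C_{j+2}$. Paths are obtained by restriction. Every edge in these constructions has distribution $Q$. This proves the following.

**Corollary 9.** Every fixed path, and every fixed cycle of length at least 4, has a spread distribution on allowed labelings in which each vertex label and each edge label is distributed as under $\mu_L$.

## 6. Proof of Theorem 6

Fix $\varepsilon$ as in Lemmas 7 and 8. Then choose constants $p\ll\varepsilon$, $\beta\ll p^3$ and $1/\ell\ll\beta$, with $\ell$ an integer. Let $n\to\infty$.

### 6.1 Preparation

**Mirroring.** Pair up cycles of equal length. The unpaired cycles have distinct lengths, so there are $O(\sqrt n)$ of them. From each, delete two or three vertices so as to leave two equal paths, possibly empty. Thus, for a set $K$ of $O(\sqrt n)$ vertices, $H-K$ is the disjoint union of a graph $J$ and a mirror copy $J'$.

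After moving boundedly many more mirror pairs into $K$, we can split $J$ into mutually non-adjacent parts $J_1,\dots,J_4$. The first three have $C_1pm$, $C_2pm$ and $\beta m$ vertices, up to $O(1)$. Here $C_1\ll C_2$ are large absolute constants.

The ends of the $O(\sqrt n)$ path components of $J$ are *anchors*. Let $s=(\beta+o(1))m$ be the number of non-anchor vertices of $J_3$. Each $J_i$ contains at least $|J_i|/10-o(m)$ sites that neither contain nor are adjacent to an anchor.

**Greedy steps.** Once both ends of an edge are labeled, the edge receives its forced label. We use three kinds of step. In each, $y$ ranges over an interval of $\lfloor m/100\rfloor$ integers.

* (G1) Give a vertex a label $y$ near 0, provided its labeled neighbours have absolute value at most $0.8m$.
* (G2) Give a neighbour of a vertex labeled $x$ a label $y$ near $-x/3$. We use this only if its other neighbour is unlabeled or, in a triangle, was just labeled in the same way.
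* (G3) To give an edge a prescribed label $z$, label its ends $y$ and $-z-y$, with $y$ near $-z/2$.

All new vertex labels have absolute value at most $0.8m$. The new labels lie in $[-0.9m,0.9m]$ and have the form $\pm(y+c)$ for at most three constants $c$. These constants are distinct unless $x=0$ in (G2) or $z=0$ in (G3). In particular, these steps can place any one prescribed label on a site.

**Reservoirs.** Independently put each integer of the pools into $R_V$ with probability $p$, into $R_E$ with probability $p$, or into neither. Regard these sets as cells reserved for vertices and for edges, respectively.

The bounded differences inequality and a union bound over $O(m^4)$ choices give an outcome with $|R_V|,|R_E|=(p+o(1))m$ and the following property.

> (R) In every greedy step with distinct constants $c$, at least $p^3m/200$ values of $y$ put all new labels in the reservoirs of their types.

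A label is *fresh* if its absolute value belongs to the pools, lies in neither reservoir, and has not been used. Sections 6.2 and 6.3 use only $O(pm)$ labels. So fresh greedy choices exist there, and Lemma 7 applies with fresh auxiliary labels.

### 6.2 The astray part and its absorber

Give the anchors fresh labels near 0, and give their mirror images the opposite labels. Label $K$ by (G1). Place each exceptional label on its own site of $J_1$, with all other labels fresh.

The label 0 needs a minor exception to freshness. An edge labeled 0 has ends $y,-y$, which fill one cell. A vertex labeled 0 occurs only in case (b), where a neighbour's label $y$ and the edge label $-y$ belong to different pools.

**Selectors.** Given at most 100 cells $t_i$ of the same type, we build a *selector* on $O(1)$ sites. It has one labeling for each $i$, which uses a fixed set of labels together with $\pm t_i$. All these labelings agree on the ends of the sites.

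Give the ends of two sites fresh labels near 0. For each $i$, choose a fresh way to label the two middle vertices and their four edges, and call the resulting typed set $T_i$. All the $T_i$ have the same charge, namely minus the sum of the four end labels.

Choose a typed set $D$ of four fresh labels with this charge, such that $D\cup\{\pm t_i\}$ has two vertex labels and four edge labels. This is possible because $D$ has at least two edge labels, which we choose last with a prescribed nonzero sum.

By Lemma 7, build a trade between $T_i$ and $D\cup\{\pm t_i\}$ for each $i$. In the $i$th labeling, the two original sites use $T_i$, the $i$th trade uses $D\cup\{\pm t_i\}$, and every other trade uses its own $T_j$. This is the required selector.

**The absorber.** For each $R\in\{R_V,R_E\}$, take Montgomery's template with $t=|R|-s$. Identify $R$ with a subset of $Y'$, and identify $Y$ with fresh cells of the same type. For each vertex of $X$, build in $J_1$ a selector for its neighbours in $Y\cup R$. Label the rest of $J_1\cup J_1'$ by (G1).

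The matchings of the template give the following property.

> (A) For any $s$ cells of $R_V$ and any $s$ cells of $R_E$, the selectors can be set to use exactly the other reservoir cells. The non-reservoir labels used do not depend on this choice.

### 6.3 Restoring symmetry

Fix any setting as in (A). The labels used so far consist of $F_0$, $Z_0$, some whole cells (each used in a single type), and a typed set $A$ of nonzero labels whose opposites are unused. The set $A$ does not depend on the setting.

Sum the zero-sum equations over all labeled edges. Each labeled vertex is counted twice, except for anchors and their mirror images, whose missing contributions cancel. So the used labels have charge 0.

The unlabeled vertices and edges come in mirror pairs. By (3), it follows that $A$ has charge 0 and an even number of labels of each type.

Let $A'$ be a union of fresh cells with the same numbers of labels of each type as $A$. Apply Lemma 7 to $-A$ and $A'$ on sites of $J_2$. Give these sites the labeling that uses $W\cup(-A)$. Give their mirror images the negative of the other labeling, which uses $(-W)\cup A'$.

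Mirror site ends now have opposite labels. Complete $J_2$ by (G1), and give the corresponding elements of $J_2'$ the opposite labels. All non-exceptional labels used now form whole cells.

### 6.4 Labeling almost everything

It remains to label $J_3\cup J_4$ with one label from each of a suitable set of cells, and to give the mirror copy the opposite labels.

Let $v$ and $e$ be the numbers of unlabeled vertices and edges of $J$. Then $e\ge v$. Call a cell *free* if it is unused and lies outside the reservoirs. Counting labels shows:

* in case (a), there are $v+e-2s$ free cells;
* in case (b), there are $v-s$ free vertex cells and $e-s$ free edge cells.

Each pool has at least $(1-\varepsilon)m$ free cells.

Delete $O(m/\ell)$ vertices from $J_4$, including its anchors, so that each remaining component has at most $\ell$ vertices. Call these components *pieces*. Arrange that at least three deleted vertices separate each end of a path piece from the next piece end or anchor.

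The pieces have $N\le v-s$ vertices in total. In case (b), the proportion $\theta$ of these that lie in triangles is at most $0.9$, because the pieces contain all but a small fraction of $J$.

Apply Lemma 8 and Corollary 9 to the pools of free cells. Each piece receives a spread distribution, with triangles receiving $\mu_3$. For a piece with $j$ vertices, discard mass $o(1)$ so that all atoms are at most $m^{-j+o(1)}$. Also discard the $O(m^{j-1})$ labelings that repeat an absolute value.

Form a hypergraph whose vertices are the pieces and the free cells. Each remaining labeling of a piece gives a hyperedge, consisting of that piece and its cells, weighted by the labeling's probability.

Every piece has load between $1-o(1)$ and 1. A piece has no more edges than vertices, so a cell $c$ has load at most $2Nu(c)$. By the counts above, this is at most 1. We therefore have a fractional matching.

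Any two labels of a piece are linearly independent forms in its vertex labels. So the weight through two cells is at most
$$O(n)\cdot m^{j-2}\cdot m^{-j+o(1)}=o(1).$$
The weight through a piece and a cell is at most $m^{-1+o(1)}$. By Kahn's theorem, all but $o(m)$ pieces can be labeled using pairwise distinct free cells.

### 6.5 Finishing

Let $v'$ and $e'$ count the vertices and edges of $J$ that are still unlabeled. Since $J_3$ is untouched,
$$s\le v'\le e'\le s+O(m/\ell).$$
In case (b), exactly $v'-s$ free vertex cells and $e'-s$ free edge cells remain. In case (a), exactly $v'+e'-2s$ free cells remain. Designate $v'-s$ of them for vertices and the rest for edges.

Place one label from each of these cells on its own site of $J_3$, using (G2) or (G3). There are enough sites because $1/\ell\ll\beta$. Next use (G2) at the ends of the labeled path pieces. Label all remaining vertices by (G1).

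In all these steps, take every non-prescribed label from a new reservoir cell of its type. At most $3s$ labels are involved, so each step has $O(s)$ forbidden values of $y$. Since $\beta\ll p^3$, property (R) supplies a choice.

By counting, exactly $s$ cells of each reservoir have been used. Give $J_3'\cup J_4'$ the opposite labels. By (A), set the selectors to use all the other reservoir cells. Every prescribed label now occurs exactly once. This proves Theorem 6, and hence Theorem 2. ∎
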